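# Modular structure of first-passage transport in ring networks with long-range jumps and stochastic resetting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the mean first-passage time (MFPT) of a random walk on a ring of $N$ nodes with shortcuts of length $r$ in terms of Jacobi theta functions, with an error bound uniform in $r$. Between antipodal nodes the MFPT is governed by a modular function evaluated at $(r+i)/N$. This proves the self-similarity observed numerically by Torres Mena and Sevilla and gives the shape of every peak and valley. The monotonic branches have lengths asymptotic to $\sqrt{2\pi N/\ln N}$ and $\sqrt{\pi N/\ln N}$. For a random shortcut length the MFPT is typically $(N/\pi)\ln N$, with an explicit heavy-tailed fluctuation law, while its average is twice as large. Stochastic resetting can shorten the search for a limiting fraction $0.240\ldots$ of the shortcut lengths. For almost all the others, every resetting probability lengthens it.

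## I. Introduction

First-passage times measure how efficiently a random walk explores a network [1]. Long-range links usually reduce them, but links of a single length can resonate with the size of the system.

Torres Mena and Sevilla [2] recently exhibited this effect on a ring whose nodes are joined at distances $1$ and $r$. Evaluating the spectral sum for the antipodal MFPT, they found two monotonic branches that enclose a self-similar landscape, with maxima of order $N^2$ and minima of order $N$. They fitted exponents close to $-1/2$ for the relative lengths of the branches, exponents between $-0.88$ and $-0.91$ for the normalized MFPT, and a fractal dimension $1.833$. They also found that resetting [3] amplifies the oscillations. The large-$N$ limit of the landscape was left open.

Related analytical results treat fixed jumps or fixed geometry. Exact hitting times are known for $r=2$ and for powers of cycles [4], and Kirchhoff indices for circulant graphs with fixed jumps [5]. Green-function asymptotics for planar tori go back to Montroll [6]. Theta-function expansions were obtained for rectangular resistor networks by Izmailian and Huang [7], and heat-kernel asymptotics for tori of converging shape by Chinta, Jorgenson and Karlsson [8]. Marklof and Strömbergsson [9] found the limit law of the diameter of random circulant graphs by viewing them as twisted tori. Limit laws for theta sums with a continuous random parameter appear in Ref. [10].

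In this work we combine the torus picture of Ref. [9] with a heat-kernel comparison in the spirit of Ref. [8]. As $r$ varies, the torus passes through all shapes, down to cylinders of bounded width, so the comparison must be uniform in the shape. Such a bound lets us determine the whole landscape and replace the fitted exponents of Ref. [2] by asymptotic laws. No simulations are used.

Section II sets up the model, Section III treats the free walk, Section IV treats resetting, and Section V concludes. The longer proofs are in the appendices.

## II. The system and its lattice representation

Let $N$ be even. The walker moves on $\mathbb Z_N$ by $\pm1$ or $\pm r$, each with probability $1/4$. We allow every $r$ modulo $N$, counting coinciding jumps with multiplicity. The transition matrix has eigenvalues $1-D_\mu$, where
$$D_\mu=\sin^2(\pi\mu/N)+\sin^2(\pi\mu r/N).$$
The MFPT to a node at distance $d\neq0$ and the antipodal MFPT are [1]
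$$T(r,d)=\sum_{\mu=1}^{N-1}\frac{1-\cos(2\pi\mu d/N)}{D_\mu},\qquad T(r)=T(r,N/2)=2\sum_{\mu\ \rm odd}\frac1{D_\mu}.\tag{1}$$

The map $(x_1,x_2)\mapsto x_1-rx_2 \bmod N$ sends the simple random walk on $\mathbb Z^2$ to this walk. In complex notation its kernel is the lattice
$$\Lambda=N(\mathbb Z+\tau\mathbb Z),\qquad \tau=\frac{r+i}{N}.$$
The network is thus the torus $\mathbb Z^2/\Lambda$. Its shortest period $\ell$ and its elongation $Y$ are
$$\ell^2=\min_{(b,m)\neq(0,0)}\big[b^2+(br-mN)^2\big],\qquad Y=\frac N{\ell^2}\ge\frac{\sqrt3}2.\tag{2}$$
The inequality is Hermite's bound. From now on $(b,m)$ denotes a minimizing pair, with $b\ge1$ and $\gcd(b,m)=1$. Any coprime pair for which the bracket is at most $N$ is minimizing, because two independent vectors of $\Lambda$ span an area of at least $N$.

Short periods are rare. For given $b$, the residue $br$ takes each multiple of $\gcd(b,N)$ exactly $\gcd(b,N)$ times. It therefore lies in $[-L,L]$ for at most $2L+b$ values of $r$. Summing over $b\le L$ gives
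$$\#\{r:\ell\le L\}\le3L^2.\tag{3}$$

We write $Q=e^{2\pi i\tau}$ and use the Jacobi function $\theta_1$, the Dedekind function $\eta=Q^{1/24}\prod_{n\ge1}(1-Q^n)$, and
$$\vartheta(\tau)=\frac{\eta(\tau)^2}{\eta(2\tau)}=\prod_{n\ge1}\frac{1-Q^n}{1+Q^n},\qquad \mathfrak f_2(\tau)=\sqrt2\,\frac{\eta(2\tau)}{\eta(\tau)}.$$
Let $\Gamma_0(2)$ be the group of matrices in $SL_2(\mathbb Z)$ with even lower-left entry. A fundamental domain and its normalized hyperbolic measure are
$$\mathcal D=\{\tau=x+iy:\ |x|\le\tfrac12,\ |\tau|^2\ge|x|\},\qquad d\nu=\frac{dx\,dy}{\pi y^2}.$$
Since $y|\eta(\tau)|^4$ is invariant under $SL_2(\mathbb Z)$, both $|\mathfrak f_2|$ and
$$F(\tau)=-\frac1\pi\ln\big(y\,|\vartheta(\tau)|^4\big)$$
are invariant under $\Gamma_0(2)$. With $\gamma$ Euler's constant, we put
$$\kappa=\frac{2\gamma+\ln8}{\pi},\qquad c_0=\kappa-\frac2\pi\ln\pi=0.3006\ldots$$
The constants $C,c>0$, and those implicit in $O(\cdot)$ and $\asymp$, are absolute unless stated otherwise.

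## III. Transport properties

### A. The first-passage landscape

**Result 1.** *Let $\rho$ be the distance from the point $(d,0)$ to $\Lambda$. For all $N$, $r$ and $d\not\equiv0$,*
$$\frac{T(r,d)}N=\frac2\pi\ln\left|\frac{N\,\theta_1(\pi d/N\,|\,\tau)}{\pi\,\theta_1'(0\,|\,\tau)}\right|+\kappa+O(\ell^{-2}+\rho^{-2}).\tag{4}$$
*For antipodal nodes,*
$$\boxed{\ \frac{T(r)}N=\frac1\pi\ln N+c_0+F\!\left(\frac{r+i}N\right)+O(\ell^{-2}).\ }\tag{5}$$

Equation (4) is proved in Appendix A. For $d=N/2$, twice any point of $d+\Lambda$ is a nonzero vector of $\Lambda$, so $\rho\ge\ell/2$. The product formula for $\theta_1$ gives $\theta_1(\pi/2)/\theta_1'(0)=\vartheta^{-2}$, and Eq. (5) follows.

The landscapes for all $N$ are therefore horizontal sections of a single function, and their self-similarity is the invariance of $F$. To make this explicit, complete $(b,-m)$ to a matrix $\left(\begin{smallmatrix}a&a'\\ b&-m\end{smallmatrix}\right)\in SL_2(\mathbb Z)$, choosing $a$ even when $b$ is odd. Set
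$$\tilde\tau=\frac{a\tau+a'}{b\tau-m},\qquad w=e^{i\pi\tilde\tau}.$$
Then $\operatorname{Im}\tilde\tau=Y$ and $|w|=e^{-\pi Y}$.

**Result 2.** *For every $r$, according to the parity of $b$,*
$$\frac TN=\frac{N}{2\ell^2}+\frac2\pi\ln\frac\ell2+c_0-\frac4\pi\operatorname{Re}w+O(|w|^2+\ell^{-2})\qquad(b\text{ odd}),\tag{6}$$
$$\frac TN=\frac2\pi\ln\ell+c_0+\frac8\pi\operatorname{Re}w^2+O(|w|^4+\ell^{-2})\qquad(b\text{ even}).\tag{7}$$

For even $b$ the matrix lies in $\Gamma_0(2)$, so $F(\tau)=F(\tilde\tau)$. Then $\vartheta(\tilde\tau)=1-2w^2+O(w^4)$ gives Eq. (7). For odd $b$, the point $-1/\tilde\tau$ is $\Gamma_0(2)$-equivalent to $\tau$. The inversion formula for $\eta$ gives
$$y|\vartheta(\tau)|^4=4Y\left|\frac{\eta(\tilde\tau)^2}{\eta(\tilde\tau/2)}\right|^4=4Ye^{-\pi Y/2}\,\big|1+w+O(w^2)\big|^4,$$
which yields Eq. (6).

Each reduced fraction $m/b$ with odd denominator thus carries a Lorentzian peak. In the normalization of Ref. [2],
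$$\frac{4T}{N^2}=\frac{2}{b^2+(br-mN)^2}+O\!\left(\frac{\ln N}N\right).$$
Each fraction with even denominator carries a logarithmic valley with floor $(2N/\pi)\ln b+O(N)$. Minima are consequently linear in $N$ only while $b$ stays bounded.

The lowest value is exact. For $1\le r<N/2$, the mean of $D_\mu$ over odd $\mu$ is $1$. Convexity in Eq. (1) then gives $T\ge N$, with equality only for $r=N/2-1$.

As a check, for $r=2$ Eq. (6) gives $T/N\simeq N/10+0.372$. The exact solution [4] gives $N/10+4/5^{3/2}=N/10+0.358$, up to exponentially small terms.

### B. Scaling with the system size

Let $r_0^*$ be the least $r\ge2$ with $T(r+1)\ge T(r)$. Let $r_f^*$ be the least $s\ge1$ with $T(N/2-s-1)\le T(N/2-s)$. These thresholds delimit the three regimes of Ref. [2].

**Result 3.** *As $N\to\infty$,*
$$\frac N{(r_0^*)^2}=\frac{\ln N-3\ln\ln N}{2\pi}+O(1),\qquad \frac N{(r_f^*)^2}=\frac{\ln N-\ln\ln N}{\pi}+O(1).\tag{8}$$

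The proof is in Appendix B.

(I) *For $r\le r_0^*$*, Eq. (6) applies with $\ell^2=r^2+1$. The leading term of $T$ is $N^2/[2(r^2+1)]$, and at the threshold
$$T(r_0^*)\sim\frac5{4\pi}N\ln N.$$

(II) *For $r=N/2-s$ with $s\le r_f^*$*, Eq. (7) applies with $\ell^2=4(s^2+1)$, and
$$T(N/2-r_f^*)\sim\frac1\pi N\ln N.$$
This branch is logarithmic in $s$. The log-log slope of $\pi^{-1}\ln[4(s^2+1)]+c_0$ is $0.34$ at $s=5$ and $0.17$ at $s=100$, which accounts for the two power laws fitted in Ref. [2].

(III) *In the window $r_0^*<r<N/2-r_f^*$*, the natural description is statistical.

**Result 4.** *Let $r$ be uniform among the integers for which $r/N$ lies in a fixed subinterval of $[0,1]$ of positive length. Then, in distribution,*
$$\frac{T(r)}N-\frac1\pi\ln N\ \longrightarrow\ Z=c_0+F(\tau),\qquad \tau\text{ distributed according to }\nu.\tag{9}$$
*As $u\to\infty$,*
$$\Pr(Z>u)\sim\frac1{\pi u},\qquad \Pr(Z<-u)\sim\frac\pi8\,e^{-2\gamma}e^{-\pi u}.$$
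*The average over the window (III) is*
$$\frac{\operatorname{Avrg}[T]}N=\frac2\pi\ln N+c_0-\frac\pi2\coth\pi+S_N+O\!\left(\sqrt{\frac{\ln N}N}\right),\tag{10}$$
*where*
$$S_N=\frac8\pi\sum_{j\ge1}e^{-2\pi j}\sum_{n\mid jN,\ n\ \rm odd}\frac1n=O(\ln\ln N).$$

Appendix C shows that the points $(r+i)/N$ equidistribute according to $\nu$. By Eq. (3), the error in Eq. (5) tends to zero in probability, which proves Eq. (9).

The tails come from the two cusps of $\mathcal D$. For $u\ge1$, the region $Y>u$ has measure $2/(\pi u)$ in the odd cusp, where $F\sim Y/2$. It has measure $1/(\pi u)$ in the even cusp, where $F=-\pi^{-1}\ln Y+o(1)$.

To obtain Eq. (10), expand the product for $\vartheta$:
$$\ln\vartheta=-2\sum_{k\ge1}Q^k\sum_{n\mid k,\ n\ \rm odd}\frac1n .$$
Averaging over all $r$ modulo $N$ retains only $k=jN$, for which $Q^k=e^{-2\pi j}$. Equation (3) gives $\sum_r\ell^{-2}=O(\ln N)$. Hence the full average of $T/N$ is
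$$\frac2\pi\ln N+c_0+S_N+O\!\left(\frac{\ln N}N\right).$$
Now use $T(r)=T(-r)$ and remove the $O(\sqrt{N/\ln N})$ values with $|r|\le r_0^*$ or $|r-N/2|\le r_f^*$. By Eqs. (6)–(8), they contribute
$$\sum_{r\in\mathbb Z}\frac N{2(r^2+1)}+O(\sqrt{N\ln N})=\frac{\pi N}2\coth\pi+O(\sqrt{N\ln N})$$
to $\sum_rT/N$. This proves Eq. (10).

The fluctuation law is the same in every subinterval, and rare peaks make the average twice the typical value. The two threshold values and the average of $4T/N^2$ are all of order $\ln N/N$. That function has log-log slope $-1+1/\ln N$, about $-0.89$ at $N=10^4$, in line with the exponents fitted in Ref. [2].

The fractal dimension depends on the axes. Appendix C shows that, when $N\to\infty$ before the box size tends to zero, the box-counting dimension is $1$ on a linear vertical axis and $2$ on a logarithmic one.

## IV. The effects of stochastic resetting

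At each step the walker now returns to its starting node with probability $p_{sr}$, and otherwise moves as before. Denote the antipodal MFPT by $T_{sr}$. Define
$$g(t)=\sum_{j,n\in\mathbb Z}(-1)^je^{-\pi^2t|j\tau-n|^2/y},\qquad M(\sigma)=\sigma\int_0^\infty e^{-\sigma t}g(t)\,dt,\qquad M(0)=1.\tag{11}$$
The function $g$ is the heat kernel at a half period of the torus rescaled to unit area. It is invariant under $\Gamma_0(2)$.

**Result 5.** *Fix $Y_0$ and $\delta>0$. The following hold for large $N$, uniformly over all $r$ with $Y\le Y_0$, with constants depending on $Y_0$ and $\delta$.*

*(a) The best speed-up is $\sup_{p_{sr}}T/T_{sr}=\max_{\sigma\ge0}M(\sigma)+O(1/\ln N)$.*

*(b) If $|\mathfrak f_2(\tau)|\le1-\delta$, some $p_{sr}\asymp1/N$ gives $T/T_{sr}\ge1+c$.*

*(c) If $|\mathfrak f_2(\tau)|\ge1+\delta$, then $T_{sr}>T$ for every $p_{sr}\in(0,1)$.*

*Consequently, the fraction of all shortcut lengths for which some resetting probability reduces the MFPT converges to*
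$$\nu\{|\mathfrak f_2|<1\}=\frac1{6\ln2}\pm2\times10^{-4}=0.240\ldots\tag{12}$$

For weak resetting and small planar targets, Bressloff [11] showed that the sign of a Green function decides whether resetting helps. That is the mechanism behind (b). Part (c) requires control of all rates.

Let $\phi$ be the probability that the target is reached before the first reset. Renewal gives $T_{sr}=(1-\phi)/(p_{sr}\phi)$. Moreover, $\phi$ is the ratio of the generating functions of the free occupation probabilities at $N/2$ and at $0$, evaluated at $1-p_{sr}$. With $\epsilon=p_{sr}/(1-p_{sr})$ this becomes
$$\frac T{T_{sr}}=\frac{U(0)}{U(\epsilon)}\,\frac{1+\epsilon V(\epsilon)}{1+\epsilon},\qquad U=\sum_{\mu\ \rm odd}\frac2{D_\mu+\epsilon},\quad V=\sum_{\mu\ne0}\frac{(-1)^\mu}{D_\mu+\epsilon}.\tag{13}$$

Put $\sigma=N\epsilon$ and $\hat\sigma=\min(\sigma,1)$. In the notation of Appendix A,
$$1+\epsilon V=N\epsilon\int_0^\infty e^{-\epsilon t}H_t(N/2)\,dt,\qquad g(t)=N\bar H_{Nt}(N/2).$$
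Since $\ell^2\asymp N$, the two bounds in Eq. (A3) give
$$|1+\epsilon V-M(\sigma)|\le C\hat\sigma/N.$$
Jensen's inequality, with weights proportional to $1/D_\mu$, gives
$$1\le\frac{U(0)}{U(\epsilon)}\le1+\frac{2\epsilon}{T}\sum_{\mu\ \rm odd}D_\mu^{-2}\le1+\frac{C\sigma}{\ln N}.$$
Here we used $T\asymp N\ln N$ and $\sum D_\mu^{-2}\le\sum_{k\in\Lambda^*\setminus0}|k|^{-4}\le C(N/\ell)^4$. The dual lattice $\Lambda^*$ is a rotation of $\Lambda/N$.

The set $Y\le Y_0$ is compact modulo $\Gamma_0(2)$, and on it $0<g(t)\le C\min(t,1)$. Hence $\sigma M\le C\hat\sigma$, and Eq. (13) yields
$$\frac{M(\sigma)-C\hat\sigma/N}{1+\epsilon}\le\frac T{T_{sr}}\le\frac{M(\sigma)+C(\hat\sigma+\epsilon)/\ln N}{1+\epsilon}.\tag{14}$$
The maximum of $M$ occurs at bounded $\sigma$, so (a) follows.

The function $W(\sigma)=(M(\sigma)-1)/\sigma$ is jointly continuous in $\tau$ and $\sigma\ge0$. Equation (A4) gives
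$$W(0)=\int_0^\infty(g-1)\,dt=-\frac4\pi\ln|\mathfrak f_2(\tau)|.\tag{15}$$
Under the hypothesis of (b), $M\ge1+c$ at some fixed small $\sigma$, which proves (b).

Appendix D shows that $W(0)\le0$ implies $W(\sigma)<0$ for all $\sigma>0$. Under the hypothesis of (c), compactness and $M\le C/\sigma$ then give $M\le1-c\hat\sigma$. The right side of Eq. (14) is therefore below $1$ for all $\epsilon>0$ once $N$ is large. This proves (c).

Finally, use equidistribution and let $Y_0\to\infty$ and $\delta\to0$. The limiting fraction is $\nu\{|\mathfrak f_2|<1\}$, which is evaluated in Appendix D.

## V. Conclusions

The antipodal MFPT landscape of the ring with shortcuts is, up to a controlled error, a section of one modular function. The parity of a denominator decides between a Lorentzian peak and a logarithmic valley. The thresholds, the typical value and the average carry logarithmic factors that finite-size fits register as anomalous exponents. For all but a vanishing fraction of shortcut lengths, the usefulness of resetting is decided by whether $|\mathfrak f_2|<1$.

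We have not treated the mean squared displacement or unequal weights for links and shortcuts.

## Appendix A: Uniform comparison with the continuum torus

Let $D(k)=\sin^2\pi k_1+\sin^2\pi k_2$. On the zone $B=[-\frac12,\frac12)^2$ it satisfies $D\ge4|k|^2$. The rate-one walk on $\mathbb Z^2$ and its Brownian limit have kernels
$$h_t(x)=\int_Be^{-tD(k)+2\pi ik\cdot x}dk,\qquad \bar h_t(x)=\frac{e^{-|x|^2/t}}{\pi t}.$$
We need the following standard local limit estimate, valid when $x\ne0$ or $t\ge1$:
$$|h_t(x)-\bar h_t(x)|\le C\min(t^{-2},|x|^{-4}).\tag{A1}$$

For $t\le1$ both kernels are $O(|x|^{-4})$, the first by the Poisson tail of the number of jumps. For $t\ge1$, insert into both Fourier integrals a smooth cutoff supported inside $B$ and equal to $1$ near $0$. The discarded parts and their derivatives are exponentially small in $t$.

In the remaining part put $k=\xi/\sqrt t$. The function $tD-\pi^2|\xi|^2$ and its $\xi$-derivatives up to order four are $O((1+|\xi|)^4/t)$. So the difference of the integrands and its $\xi$-derivatives are $O(t^{-1}e^{-|\xi|^2})$. Its $k$-derivatives of order $n\le4$ therefore have $L^1$ norm $O(t^{n/2-2})$. Taking $n=0$, and then integrating by parts four times, proves (A1).

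Let $H_t$ and $\bar H_t$ be the periodizations of these kernels over $\Lambda$. Define
$$G=\int_0^\infty\Big(H_t-\frac1N\Big)dt,\qquad \bar G=\int_0^\infty\Big(\bar H_t-\frac1N\Big)dt.$$
Equation (1) reads $T(r,d)=N[G(0)-G(d)]$.

*Times $t\ge\ell^2$.* We compare the Fourier series. For $k\in B$,
$$|e^{-tD}-e^{-\pi^2t|k|^2}|\le Ct|k|^4e^{-4t|k|^2}.$$
The Gaussian modes outside $B$ obey the same bound, because $t\ge1$ and $|k|\ge\frac12$. Thus
$$|H_t-\bar H_t|\le\frac CN\sum_{k\in\Lambda^*}|k|^2e^{-2t|k|^2}.\tag{A2}$$
Points of $\Lambda$ are at least $\ell$ apart, so Poisson summation gives
$$\frac1N\sum_{k\in\Lambda^*}e^{-\ell^2|k|^2}=\frac\pi{\ell^2}\sum_{\lambda\in\Lambda}e^{-\pi^2|\lambda|^2/\ell^2}\le C\ell^{-2}.$$
Hence (A2) is $O(\ell^{-4})$, and its integral over $t\ge\ell^2$ is $O(\ell^{-2})$.

*Times $t\le\ell^2$.* At most one point of $d+\Lambda$ has $|x|<\ell/2$, and the others satisfy $\sum|x|^{-4}\le C\ell^{-4}$. By (A1),
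$$|H_t(d)-\bar H_t(d)|\le C\min(t^{-2},\rho^{-4})+C\ell^{-4}.$$

The two ranges together give
$$\sup_t|H_t(d)-\bar H_t(d)|\le C(\ell^{-4}+\rho^{-4}),\qquad\int_0^\infty|H_t(d)-\bar H_t(d)|\,dt\le C(\ell^{-2}+\rho^{-2}).\tag{A3}$$

*The origin.* The same estimates apply at $0$, except for the term $\lambda=0$ at times $t\le\ell^2$. For this term we use
$$\int_0^Lh_t(0)\,dt=\frac{\ln L}\pi+K+O(L^{-1}),\qquad\int_0^L\bar h_t(x)\,dt=\frac1\pi\Big(\ln\frac L{|x|^2}-\gamma\Big)+O\Big(\frac{|x|^2}L\Big).$$
The first formula follows from (A1) and defines the constant $K$. With (A1), these formulas show that the potential kernel $\int_0^\infty[h_t(0)-h_t(x)]dt$ equals
$$\frac2\pi\ln|x|+K+\frac\gamma\pi+O(|x|^{-2}).$$
The constant in this expansion is classically known to be $\kappa$ [12], so $K+\gamma/\pi=\kappa$. Taking $L=\ell^2$, we obtain
$$G(0)=\lim_{x\to0}\Big[\bar G(x)+\frac2\pi\ln|x|\Big]+\kappa+O(\ell^{-2}).$$

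Finally, $\bar G$ is the periodic zero-mean solution of $-\frac14\Delta\bar G=\delta_\Lambda-1/N$. Kronecker's second limit formula [13] states that, for $x=x_1+ix_2$,
$$\bar G(x)=-\frac2\pi\ln\left|\frac{\theta_1(\pi x/N\,|\,\tau)}{\eta(\tau)}\right|+\frac{2x_2^2}N.\tag{A4}$$
Subtracting $G(d)=\bar G(d)+O(\ell^{-2}+\rho^{-2})$ from $G(0)$ proves Eq. (4). At $x=N/2$ we have $\theta_1(\pi/2)/\eta=\mathfrak f_2^2$, which gives Eq. (15).

## Appendix B: The monotonic branches

*Initial branch.* For $r^2+1\le N$ we have $(b,m)=(1,0)$, $\tilde\tau=-N/(r+i)$ and $Y=N/(r^2+1)$. Equation (6) gives
$$\frac{T(r+1)-T(r)}N=-\Delta_r-\frac4\pi\operatorname{Re}(w_{r+1}-w_r)+O(|w_{r+1}|^2+r^{-2}).$$
Here $\Delta_r$ is the decrement of $Y/2-\pi^{-1}\ln Y$, so that
$$\Delta_r\asymp Y/r\asymp Y^{3/2}N^{-1/2}.$$
The term $r^{-2}$ is uniformly negligible against $\Delta_r$.

Put $Y_*=(\ln N-3\ln\ln N)/2\pi$, so that $e^{-\pi Y_*}\asymp Y_*^{3/2}N^{-1/2}$. Let $K$ be a large constant. As long as $Y\ge Y_*+K$, the term $\Delta_r$ dominates and $T$ decreases.

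For $Y\asymp\ln N$, consecutive values of $Y$ differ by $o(1)$, and
$$\tilde\tau_{r+1}-\tilde\tau_r=\frac N{(r+i)(r+1+i)}=Y+o(1).$$
Choose $r$ with $Y$ within $o(1)$ of a point of $\mathbb Z+\frac12$ in $[Y_*-K-1,\,Y_*-K]$. At each of the next four steps, $w$ is multiplied by the same factor $\pm i$, up to $o(1)$. The four increments of $w$ are then successive quarter turns of a vector of length $\sqrt2e^{-\pi Y}$, up to relative error $o(1)$. One of them has real part at most $-(1-o(1))e^{-\pi Y}$.

For large $K$ this outweighs $\Delta_r$, and $T$ increases at that step. Hence $Y=Y_*+O(1)$ at $r_0^*$, which is the first formula in Eq. (8).

*Terminal branch.* For $r=N/2-s$ with $4(s^2+1)\le N$, we have
$$(b,m)=(2,1),\qquad \tilde\tau=-\frac12+\frac N{4(s-i)},\qquad Y=\frac N{4(s^2+1)}.$$
In Eq. (7) the smooth term increases by an amount $\asymp1/s\asymp(Y/N)^{1/2}$ at each step. This dominates the error $O(s^{-2})$ once $s$ exceeds an absolute constant $s_0$.

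The oscillating term $w^2$ has modulus $e^{-2\pi Y}$. For $Y\asymp\ln N$ it is multiplied at each step by $e^{-2\pi iY}+o(1)$. The preceding argument therefore applies with $Y_*=(\ln N-\ln\ln N)/4\pi$ and with $Y$ chosen near $\mathbb Z+\frac14$. It gives the second formula in Eq. (8), provided $T$ increases with $s$ for $1\le s\le s_0$.

For fixed $s$, Eq. (1) is a Riemann sum, and
$$\frac TN\to I(s)=\int_0^1\frac{dx}{\sin^2\pi x+\cos^2\pi sx}.$$
It remains to show that $I$ is strictly increasing. Write $x=(j+\frac12\pm v)/s$, with $0\le j<s$ and $0\le v\le\frac12$, and put $\sinh\alpha=\sin\pi v$. Sum over $j$ using
$$\frac1{\sin^2\theta+\sinh^2\alpha}=\frac2{\sinh2\alpha}\sum_{n\in\mathbb Z}e^{-2\alpha|n|+2in\theta}.$$
With $A=\cosh2s\alpha$ and $z=\cos2\pi v$, the result and its derivative in real $s\ge1$ are
$$I(s)=4\int_0^{1/2}\frac{\sinh2s\alpha}{\sinh2\alpha}\frac{dv}{A+z},\qquad I'(s)=4\int_0^{1/2}\frac{2\alpha}{\sinh2\alpha}\left[\frac z{A+z}+\frac{1-z^2}{(A+z)^2}\right]dv.$$
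Pair $v<\frac14$ with $\frac12-v$, where $(z,\alpha,A)$ becomes $(-z,\alpha',A')$ with $\alpha'>\alpha$. The difference $A'-A$ equals $2z$ at $s=1$ and increases with $s$. Hence $z/(A+z)\ge z/(A'-z)$. The weight $2\alpha/\sinh2\alpha$ is decreasing in $\alpha$, so each pair contributes positively and $I'(s)>0$.

## Appendix C: The self-similar region

*Equidistribution.* Statements of this type are known; see Ref. [14]. We give a short proof of the version needed here, using an averaging device of Venkatesh [15].

Let $u_x=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and $a_N=\operatorname{diag}(N^{-1/2},N^{1/2})$. We use two theorems on $\Gamma_0(2)\backslash SL_2(\mathbb R)$ with its Haar probability measure. The closed horocycles $\{u_xa_N:0\le x\le1\}$ equidistribute as $N\to\infty$ [16]. The flow given by right multiplication by $u_t$ is mixing [17].

Let $\varphi$ be a smooth compactly supported function minus its mean, and put $\psi(x)=\varphi(u_xa_N)$. For a fixed integer $j$,
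$$\frac1N\sum_{r=0}^{N-1}\psi(r/N)e^{-2\pi ijr/N}=\sum_{k\in\mathbb Z}\hat\psi(j+kN).\tag{C1}$$
Since $\psi(x+t/N)=\varphi(u_xa_Nu_t)$, we have $|\psi''|\le C_\varphi N^2$. The terms with $k\ne0$ are therefore $O_\varphi(k^{-2})$ for large $N$.

Fix $k$ and average the same identity over $0\le t\le L$. This gives
$$|\hat\psi(j+kN)|\le\int_0^1|\varphi_L(u_xa_N)|\,dx+O_\varphi\Big(\frac{L|j|}N\Big),\qquad\varphi_L(\cdot)=\frac1L\int_0^L\varphi(\cdot\,u_t)e^{-2\pi ikt}dt.$$
As $N\to\infty$ the right side tends to $\|\varphi_L\|_1\le\|\varphi_L\|_2$. By mixing, this tends to zero as $L\to\infty$. Thus (C1) tends to zero for every $j$. By Weyl's criterion, the pairs $(r/N,\tau)$ equidistribute for the product of Lebesgue measure and $\nu$.

*Linear axis.* Let $\ln N/N\le\delta\le\frac12$. By Eqs. (3), (6) and (7), the $j$th largest value of $4T/N^2$ is at most $C(1/j+\delta)$. So only $O(1/\delta)$ vertices of the polygonal graph through the points $(r/N,4T/N^2)$ lie above height $2C\delta$. The segments adjacent to them have total length $O(\ln(1/\delta))$.

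The number of $\delta$-boxes met by the graph is therefore between $c\delta^{-1}$ and $C\delta^{-1}\ln(1/\delta)$. This gives dimension $1$.

*Logarithmic axis.* Fix a reduced fraction $m/b\in(0,\frac12)$ with odd $b$, and fix $\beta\in(1,2)$. Choose $r$ with $|br-mN|\asymp N^{1-\beta/2}$. Then $r/N\to m/b$, and Eq. (6) gives $T\asymp N^\beta$.

The points $(r/N,\ln T/\ln N)$ thus become dense in $[0,\frac12]\times[1,2]$, which gives dimension $2$. The value $1.833$ extrapolated in Ref. [2] is not the dimension of the limiting set on either axis.

## Appendix D: From weak resetting to all resetting rates

Take $\tau=x+iy\in\mathcal D$ with $|\mathfrak f_2(\tau)|\ge1$. Rescale time in Eq. (11) and apply Poisson summation:
$$f(t):=g(yt/\pi^2)=\sum_{j,n}(-1)^je^{-t|j\tau-n|^2}=\frac\pi{ty}\sum_{v\in\frac12+\mathbb Z+\tau\mathbb Z}e^{-\pi^2|v|^2/(ty^2)}.$$
We show that $J(t)=\int_0^t(f-1)\,dt'$ is negative for all $t>0$. Integration by parts then gives $W(\sigma)<0$ for all $\sigma>0$. By Eq. (15),
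$$J(\infty)=-\frac{4\pi}y\ln|\mathfrak f_2|\le0.$$

*Short times.* For odd $n$ and even $j$, the definition of $\mathcal D$ gives
$$|n+j\tau|^2\ge n^2(1-|x|)+|x|(|n|-|j|)^2\ge1.$$
So every $v$ in the sum has $|v|\ge\frac12$, and every term increases for $t\le t_1=\pi^2/(4y^2)$. Hence $J$ is convex on $[0,t_1]$, with $J(0)=0$. It suffices to treat $t\ge t_1$.

For such $t$, put
$$\Theta=\sum_ne^{-tn^2},\qquad E=\sum_{j\ \rm odd}e^{-tj^2y^2}\le2.001\,e^{-ty^2}.$$
A shifted Gaussian sum is at most $\Theta$, by Poisson summation. Keeping the row $j=0$ and bounding the odd rows gives
$$f\ge\Theta(1-E).\tag{D1}$$

*Case $y\ge1.1$.* Since $\Theta\ge1+2e^{-t}$, we have $f>1$ whenever $E(e^t+2)<2$. With $u=ty^2\ge\pi^2/4$,
$$E(e^t+2)\le2.001\,e^{-u}(e^{u/1.21}+2)<1.7.$$
Thus $J$ increases strictly on $[t_1,\infty)$, and $J(t)<J(\infty)\le0$.

*Case $y\le1.1$.* Here $t_1>2.03$, so $1\le\Theta\le1.27$. Then (D1) gives
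$$J(t)\le J(\infty)+\int_{t_1}^\infty\Theta E\,dt\le J(\infty)+\frac{0.22}{y^2}.$$
This is negative if $y\ln|\mathfrak f_2|>0.02$. We verify this inequality throughout $\mathcal D\cap\{y\le1.1\}$.

The product formula gives
$$\Big|\ln|\mathfrak f_2|-\frac\pi{12}(y_0-y)\Big|\le\frac{|Q|}{(1-|Q|)^2},\qquad y_0=\frac{6\ln2}\pi.\tag{D2}$$
If $|\tau|\ge1$, then $y\ge\sqrt3/2$ and $|Q|<0.0044$. So (D2) gives $y\ln|\mathfrak f_2|>0.04$.

If $|\tau|<1$, write $-1/\tau=X'+iY'$. This point has $|X'|\le1$ and lies at distance at least $1$ from $0$ and $\pm1$. Hence $Y'\ge\sqrt3/2$ and $y\ge Y'/(1+Y'^2)$. The inversion formula for $\eta$ gives
$$|\mathfrak f_2|=e^{\pi Y'/24}\prod_{n\ge1}|1-q^{2n-1}|,\qquad |q|=e^{-\pi Y'}<0.066.$$
Therefore
$$y\ln|\mathfrak f_2|\ge\frac{Y'^2}{1+Y'^2}\Big(\frac\pi{24}-\frac{0.069}{Y'}\Big)>0.021.$$
This completes the proof that $J<0$.

*The limiting fraction.* We have just shown that $|\mathfrak f_2|>1$ on $\mathcal D$ for $y\le1.1$. Since $e^{-2\pi y_0}=2^{-12}$, Eq. (D2) extends this to $y\le y_0-10^{-3}$. It also gives $|\mathfrak f_2|<1$ for $y\ge y_0+10^{-3}$. Hence $\nu\{|\mathfrak f_2|<1\}$ lies between the two numbers $1/[\pi(y_0\pm10^{-3})]$, which is Eq. (12).
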